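\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\spanQ}{span_{\Q}}

\title[Products of Eisenstein series and partial fractions]{A partial fraction proof that products of three Eisenstein series are linear combinations of products of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show directly from the defining lattice sums that a product of three Eisenstein series of level one lies in the rational span of the products of two. Three points of a lattice of rank two always satisfy a linear relation. We sort the terms of the triple product by this relation and evaluate each part by partial fractions, chosen so that all sums converge absolutely. The proof needs no Hecke operators, congruences, periods or $L$-functions, and the result carries over to formal Eisenstein series.
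\end{abstract}

\maketitle

\section{Introduction}
Let $\tau$ lie in the upper half-plane, and put $\Lambda=2\pi i(\Z\tau+\Z)$. For $k\geq3$ the Eisenstein series
\[
G_k(\tau):=\frac12\sum_{\omega\in\Lambda\smallsetminus\{0\}}\omega^{-k}
\]
converges absolutely. It vanishes for odd $k$, and for even $k$ it has the rational Fourier expansion
\[
G_k=-\frac{B_k}{2\,k!}+\frac1{(k-1)!}\sum_{n\geq1}\sigma_{k-1}(n)\,q^n\qquad(q=e^{2\pi i\tau}).
\]
Besides these facts we use the classical recurrence \cite[Theorem~1.13]{A}
\begin{equation}\label{eq:rec}
(k-6)(k^2-1)\,G_k=12\sum_{\substack{r+s=k\\ r,s\geq4\text{ even}}}(r-1)(s-1)\,G_rG_s\qquad(k\geq8\text{ even}).
\end{equation}
The purpose of this note is to give a short proof of the following theorem.

\begin{thm}\label{thm:triple}
Let $a,b,c\geq4$ be even and let $k=a+b+c$. Then
\[
G_aG_bG_c\in\spanQ\{G_rG_s: r,s\geq4\text{ even},\ r+s=k\}.
\]
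\end{thm}

An instance, taken from \cite{BI}, is $250\,G_6^3=715\,G_6G_{12}-462\,G_8G_{10}$. The monomials of weight $k$ in $G_4$ and $G_6$ span the space $M_k$ of modular forms of level one with rational coefficients. Repeated use of Theorem~\ref{thm:triple} therefore shows that the products $G_rG_{k-r}$ span $M_k$ for every even $k\geq8$.

We know of two earlier approaches. The classical one combines Rankin's formula for the Petersson product of $G_rG_s$ with a Hecke eigenform $f$, the nonvanishing of $L(f,k-1)$, and the Eichler--Shimura theorem (see \cite{Ra,KZ}). Recently Bachmann and van Ittersum \cite{BI} found a purely algebraic proof starting from \eqref{eq:rec}. They construct the Hecke operator $T_2$ from the formulas for $2$-isogenies and use it to prove that normalized Eisenstein series are congruent to power sums modulo $2$. They then solve the spanning problem for power sums in characteristic $2$, and recover one missing dimension modulo $4$. The proof given here replaces all of these steps by a rearrangement of the series for $G_aG_bG_c$ and one partial fraction decomposition.

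Partial fractions have been applied to lattice sums since Eisenstein (see \cite{W}). Zagier \cite{Z} and Hirose, Sato and Tasaka \cite{HST} used them to obtain linear relations among $G_k$ and the products $G_rG_s$. Similar reductions are known for higher-dimensional Dedekind sums \cite{GS} and for modular graph forms \cite{DG}. Closest to our decomposition are the identities in Khuri-Makdisi's note \cite[Section~3]{K}. He points out that terms with exponent $1$ or $2$ make convergence hard to control when such identities are summed over a lattice. Proposition~\ref{prop:pf} below avoids these terms.

\subsection*{The formal version}
Give the variables $A$ and $B$ the weights $4$ and $6$, and let $\Q[A,B]_k$ be the part of weight $k$. Put $P_4=A$ and $P_6=B$, and define $P_k\in\Q[A,B]_k$ for even $k\geq8$ by \eqref{eq:rec}, with $P$ in place of $G$. Thus $P_k(G_4,G_6)=G_k$. Up to rescaling, the next statement is \cite[Theorem~3]{BI}.

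\begin{thm}\label{thm:poly}
If $k\geq8$ is even, then
\[
\Q[A,B]_k=\spanQ\{P_rP_s: r,s\geq4\text{ even},\ r+s=k\}.
\]
\end{thm}

By specializing $A$ and $B$, one obtains Theorem~\ref{thm:triple} for any solution of \eqref{eq:rec} in any commutative $\Q$-algebra. This includes the formal Eisenstein series discussed in \cite[Section~1]{BI}. So, although our argument uses convergent series and that of \cite{BI} does not, the two give the theorem in the same generality.

\subsection*{The idea of the proof}
The product $8G_aG_bG_c$ is the sum of $\omega_1^{-a}\omega_2^{-b}\omega_3^{-c}$ over all triples of nonzero lattice points. The triples on a line through $0$ contribute a multiple of $G_k$. Every other triple satisfies a primitive relation $n_1\omega_1+n_2\omega_2+n_3\omega_3=0$, which is unique up to sign. (Sorting tuples of lattice points by their relations is familiar from Rogers' mean value formula \cite{Ro}.) Once the relation is fixed, only two free lattice points remain, and the summand is a rational function of them. We split this function into fractions which, when summed, give products of two Eisenstein series.

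Call $u^{-r}v^{-s}$ a \emph{basic fraction} of weight $k$ if $(u,v)$ is a basis of the group $\Z x+\Z y$ of integral linear forms, $r,s\geq3$ and $r+s=k$. Let $W_k$ be the $\Q$-vector space of homogeneous rational functions of degree $-k$ that can be written as
\[
\frac{P}{(\ell_1\cdots\ell_m)^{k-3}}
\]
for some $m$, with $P\in\Q[x,y]$ and pairwise nonproportional $\ell_1,\dots,\ell_m\in\Z x+\Z y$. In other words, all poles are rational and of order at most $k-3$. The basic fractions of weight $k$ belong to $W_k$.

\begin{prop}\label{prop:pf}
For $k\geq7$, the basic fractions of weight $k$ span $W_k$.
\end{prop}

Section~\ref{sec:pf} contains the proof of this proposition. Both theorems are deduced from it in Section~\ref{sec:proof}.

\section{Partial fractions with exponents at least three}\label{sec:pf}
By a \emph{pole} of $\varphi\in W_k$ we mean a primitive integral form $mx+ny$, taken up to sign, that divides the reduced denominator of $\varphi$. Its \emph{height} is $|m|+|n|$. We remove poles by the Euclidean descent used in Manin's continued fraction trick \cite{M}.

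\begin{proof}[Proof of Proposition~\ref{prop:pf}]
Let $\varphi\in W_k$, and suppose that it has a pole $\ell=mx+ny$ of height greater than $1$. After changing the signs of $x$ and $y$ if necessary, we have $m,n>0$. Choose integers $m',n'$ with $mn'-nm'=1$ and $0<n'\leq n$, so that $0\leq m'<m$. Put
\[
u=m'x+n'y,\qquad v=u-\ell.
\]
Then $(\ell,u)$ and $(\ell,v)$ are bases of $\Z x+\Z y$, and both $u$ and $v$ have smaller height than $\ell$.

Let $t=\ell/u$, so that $v=u(1-t)$. Multiplication by $u^k$ turns an element of $W_k$ into a rational function of $t$, whose pole order at $t=0$ is the original pole order along $\ell$. The basic fractions $\ell^{-r}u^{r-k}$ become
\[
t^{-3},\ t^{-4},\ \dots,\ t^{-(k-3)}.
\]
The fractions $\ell^{-3}v^{3-k}$ and $\ell^{-4}v^{4-k}$, which are basic because $k\geq7$, become
\begin{align*}
t^{-3}(1-t)^{3-k}&=t^{-3}+(k-3)\Bigl(t^{-2}+\frac{k-2}{2}\,t^{-1}\Bigr)+O(1),\\
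t^{-4}(1-t)^{4-k}&=t^{-4}+(k-4)\,t^{-3}+\binom{k-3}{2}\Bigl(t^{-2}+\frac{k-2}{3}\,t^{-1}\Bigr)+O(1).
\end{align*}
Since $\frac{k-2}2\neq\frac{k-2}3$, linear combinations of all these functions realize every principal part of order at most $k-3$ at $t=0$. Hence we can remove the pole $\ell$ from $\varphi$ by subtracting a linear combination of basic fractions. The difference lies in $W_k$, and its only possible new poles are $u$ and $v$.

Doing this for each pole of maximal height lowers the maximal height. After finitely many steps no poles other than $x$ and $y$ remain. We are left with $P/(xy)^{k-3}$ for a homogeneous polynomial $P$ of degree $k-6$, and this is a linear combination of basic fractions $x^{-r}y^{-s}$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}
Fix an even $k\geq8$. Let $V$ be the complex vector space of functions of $\tau$ spanned by the $G_rG_s$ with $r,s\geq3$ and $r+s=k$. Only even $r$ and $s$ contribute, and $G_k\in V$ by \eqref{eq:rec}.

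Call a tuple of points of $\Lambda$ \emph{collinear} if it lies on a real line through $0$. A collinear tuple of $m$ nonzero points generates an infinite cyclic group. It can therefore be written in exactly two ways as $(d_1\omega,\dots,d_m\omega)$, with $\omega\in\Lambda\smallsetminus\{0\}$ and nonzero integers $d_j$ of greatest common divisor $1$. For $k_1,\dots,k_m\geq3$ with sum $k$, this gives
\begin{equation}\label{eq:col}
\sum_{\substack{\omega_1,\dots,\omega_m\in\Lambda\smallsetminus\{0\}\\ \text{collinear}}}\omega_1^{-k_1}\cdots\omega_m^{-k_m}
=G_k\sum_{\substack{d_1,\dots,d_m\in\Z\smallsetminus\{0\}\\ \gcd(d_1,\dots,d_m)=1}}d_1^{-k_1}\cdots d_m^{-k_m}\ \in\ V.
\end{equation}

\begin{lem}\label{lem:sum}
For $\varphi\in W_k$, the series
\[
S(\varphi):=\sum_{\substack{(\alpha,\beta)\in\Lambda^2\\ \text{not collinear}}}\varphi(\alpha,\beta)
\]
converges absolutely and defines an element of $V$.
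\end{lem}
\begin{proof}
The terms are defined, because a nonzero integral linear form does not vanish at a noncollinear pair. By Proposition~\ref{prop:pf} we may assume that $\varphi=u^{-r}v^{-s}$ is basic. As $(u,v)$ is a basis, the map $(\alpha,\beta)\mapsto(u(\alpha,\beta),v(\alpha,\beta))$ permutes the noncollinear pairs. So $S(\varphi)$ is the sum of $\alpha^{-r}\beta^{-s}$ over these pairs. This is the absolutely convergent series for $4G_rG_s$ with its collinear terms removed, and it lies in $V$ by \eqref{eq:col}.
\end{proof}

For example, with $z=-x-y$ and a sum over the cyclic permutations of $x,y,z$, we have
\[
\frac{21}{x^4y^4z^4}=\sum_{\mathrm{cyc}}\Bigl(\frac5{x^6y^6}-\frac2{x^5y^7}-\frac2{x^7y^5}\Bigr).
\]
Thus the noncollinear triples with $\omega_1+\omega_2+\omega_3=0$ contribute $\frac{20}7G_6^2$, plus a multiple of $G_{12}$, to $8G_4^3$.

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
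A noncollinear triple of nonzero lattice points generates a group of rank two. It therefore satisfies $n_1\omega_1+n_2\omega_2+n_3\omega_3=0$ for a primitive vector $n\in\Z^3$ that is unique up to sign, and $n$ has at least two nonzero entries. By absolute convergence and \eqref{eq:col},
\begin{equation}\label{eq:sort}
8\,G_aG_bG_c=C\,G_k+\sum_nF_n.
\end{equation}
Here $C$ is a constant, $n$ runs over all such vectors up to sign, and $F_n$ is the sum of $\omega_1^{-a}\omega_2^{-b}\omega_3^{-c}$ over the noncollinear triples with relation $n$.

We claim that each $F_n$ lies in $V$. Choose $\gamma\in\mathrm{GL}_3(\Z)$ with last row $n$, and define integral linear forms by
\[
(\ell_1,\ell_2,\ell_3)^{\mathsf T}=\gamma^{-1}(x,y,0)^{\mathsf T}.
\]
Then $\omega_j=\ell_j(\alpha,\beta)$ gives a bijection from $\Lambda^2$ onto the solutions of the relation in $\Lambda^3$, under which noncollinear pairs correspond to noncollinear triples. The $\ell_j$ generate $\Z x+\Z y$. So they are not all proportional, and $\sum_jn_j\ell_j=0$ is their only linear relation up to scaling. As $n$ has at least two nonzero entries, no $\ell_j$ is zero. It follows that the poles of
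\[
\varphi=\ell_1^{-a}\ell_2^{-b}\ell_3^{-c}
\]
have order at most $k-\min(a,b,c)\leq k-3$. Hence $\varphi\in W_k$. Since $\varphi$ does not depend on $\tau$, Lemma~\ref{lem:sum} gives $F_n=S(\varphi)\in V$, as claimed.

By \eqref{eq:sort}, the function $G_aG_bG_c$ is now a pointwise limit of elements of $V$. In the finite-dimensional space $V+\C\,G_aG_bG_c$ the point evaluations span the dual space, so pointwise convergence is ordinary convergence and the subspace $V$ is closed. Thus $G_aG_bG_c=\sum_r\lambda_rG_rG_{k-r}$ with $\lambda_r\in\C$, where $r$ is even and $4\leq r\leq k-4$. On Fourier coefficients, this identity is a system of linear equations for the $\lambda_r$ with rational coefficients. It has a complex solution, and therefore a rational one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The substitution $A\mapsto G_4$, $B\mapsto G_6$ is injective in each weight. Indeed, the quotient of two monomials of equal weight is a power of $A^3/B^2$. A nonzero element of the kernel would thus make $G_4^3/G_6^2$ a root of a nonzero polynomial over $\Q$, and hence constant. But it is a nonzero multiple of
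\[
\frac{(1+240q+\cdots)^3}{(1-504q-\cdots)^2}=1+1728q+\cdots.
\]
Consequently Theorem~\ref{thm:triple} holds with $P$ in place of $G$. A monomial of weight $k\geq8$ in $A=P_4$ and $B=P_6$ has at least two factors. Replacing three factors by a linear combination of products of two, as long as this is possible, expresses it in terms of the $P_rP_s$.
\end{proof}

\begin{rk}
Elementary proofs in higher level are asked for in \cite[Section~1]{BI}. Our reduction from three factors to two works in every level $N$. For $\mu\in\Lambda/N\Lambda=(\Z/N\Z)^2$ and $k\geq3$, let $G_{k,\mu}$ be the sum of $\omega^{-k}$ over the nonzero $\omega$ in the class $\mu$. Then for all $a,b,c\geq3$ with sum $k$, each product $G_{a,\mu_1}G_{b,\mu_2}G_{c,\mu_3}$ is a complex linear combination of the $G_{k,\mu}$ and the $G_{r,\mu}G_{s,\nu}$ with $r,s\geq3$ and $r+s=k$. To see this, take for $V$ the span of these functions. The congruences on the $\omega_j$ restrict $\omega$ in \eqref{eq:col}, for each fixed $(d_1,\dots,d_m)$, to a union of classes modulo $N$. They restrict the pair $(\alpha,\beta)$ in $F_n$ in the same way. The substitution in Lemma~\ref{lem:sum} permutes the classes of pairs, so the argument up to the last step on rationality is unchanged. We make no claim that these products span all modular forms of level $N$.
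\end{rk}

\begin{thebibliography}{HST}

\bibitem[A]{A} T.~M. Apostol, \emph{Modular functions and Dirichlet series in number theory}, 2nd ed., Graduate Texts in Mathematics 41, Springer, 1990.

\bibitem[BI]{BI} H.~Bachmann and J.-W.~M. van Ittersum, \emph{An elementary proof that the space of modular forms is spanned by products of at most two Eisenstein series}, arXiv:2611.36045 (2026).

\bibitem[DG]{DG} E.~D'Hoker and M.~B. Green, \emph{Identities between modular graph forms}, arXiv:1603.00839 (2016).

\bibitem[GS]{GS} P.~E. Gunnells and R.~Sczech, \emph{Evaluation of Dedekind sums, Eisenstein cocycles, and special values of $L$-functions}, Duke Math. J. \textbf{118} (2003), 229--260.

\bibitem[HST]{HST} M.~Hirose, N.~Sato and K.~Tasaka, \emph{Eisenstein series identities based on partial fraction decomposition}, arXiv:1402.1585 (2014).

\bibitem[K]{K} K.~Khuri-Makdisi, \emph{Fake proofs for identities involving products of Eisenstein series}, arXiv:1612.08434 (2016).

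\bibitem[KZ]{KZ} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Ellis Horwood, 1984, 197--249.

\bibitem[M]{M} Yu.~I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem[Ra]{Ra} R.~A. Rankin, \emph{The scalar product of modular forms}, Proc. London Math. Soc. (3) \textbf{2} (1952), 198--217.

\bibitem[Ro]{Ro} C.~A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

\bibitem[W]{W} A.~Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.

\bibitem[Z]{Z} D.~Zagier, \emph{Periods of modular forms, traces of Hecke operators, and multiple zeta values}, RIMS K\^oky\^uroku \textbf{843} (1993), 162--170.

\end{thebibliography}

\end{document}
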